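\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nz}{\mathbb Z}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\htf}{\widehat{f}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\Bfin}{\widehat{B}^{G}_{\rm fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cBZ}{{\mathcal{BZ}}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bO}{{\bf O}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

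\title[Berenstein-Zelevinsky data in Kac-Moody type]
{Berenstein-Zelevinsky data in symmetrizable Kac-Moody type:\\
one tropical relation and the connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every symmetrizable Kac-Moody algebra, we realize the crystal $B(\infty)$ as the set of normalized solutions of a single three-term tropical relation. We deduce that the connectedness theorem of Naito, Sagaki, and Saito extends to coverings of arbitrary symmetrizable Dynkin diagrams. In type $A_{l-1}^{(1)}$ it holds for all $l\geq 2$, and their stabilization condition can be replaced by one inequality, which is optimal.
\end{abstract}
\maketitle

\section{Introduction}

In finite type, Kamnitzer (\cite{Kam1}, \cite{Kam2}) realized the crystal $B(\infty)$ as the set of Berenstein-Zelevinsky data (BZ data for short). These are collections of integers, indexed by chamber weights, which satisfy edge inequalities and tropical Pl\"ucker relations. Naito, Sagaki, and Saito constructed an analog in type $A_{l-1}^{(1)}$, $l\geq3$. They form the projective limit of the sets of BZ data on finite intervals of $\nz$, impose a stabilization condition, and take the fixed points of the shift by $l$. They identified one connected component with $B(\infty)$ in \cite{NSS1}, and proved in \cite{NSS3} that there is no other component. Muthiah \cite{M} extended the first of these results to $l=2$. Here we extend the second to all symmetrizable Kac-Moody algebras, and we determine exactly when the stabilization condition holds.

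Outside finite type, the data on chamber weights, that is, the Mirkovi\'c-Vilonen polytope, no longer determine an element of $B(\infty)$ (see \cite{M}, \cite{BKT}). We therefore use pairs of chamber weights. A {\it double BZ datum} is a collection of integers $D_{u\vpi_i,v\vpi_i}$, with $u,v$ in the Weyl group, which vanish when $u$ or $v$ is large and satisfy
\begin{multline*}
D_{us_i\vpi_i,v\vpi_i}+D_{u\vpi_i,vs_i\vpi_i}\\
=\min\Bigl\{D_{u\vpi_i,v\vpi_i}+D_{us_i\vpi_i,vs_i\vpi_i},\
-\sum_{j\ne i}a_{ij}D_{u\vpi_j,v\vpi_j}\Bigr\}
\end{multline*}
for $us_i>u$ and $vs_i>v$. Our first result (Theorem \ref{thm:double}) is that, for every symmetrizable Cartan matrix, the double BZ data form the crystal $B(\infty)$. No inequality has to be imposed, and Kashiwara's involution becomes the transposition of the two indices.

Our second result (Theorem \ref{thm:cover}) generalizes the main theorem of \cite{NSS3}. Let a possibly infinite group act on a locally finite Dynkin diagram, with finitely many orbits and no edge inside an orbit. Form the projective limit of the crystals of the finite subdiagrams. If the quotient diagram is symmetrizable, then the fixed points of finite weight form its crystal $B(\infty)$.

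Our third result (Theorem \ref{thm:main}) concerns the original data, for all $l\geq2$. A periodic BZ datum stabilizes if and only if, for some $a$, the sum of its $l$ components at the $a\times a$ squares is greater than $-a$. The data with this property form $B(\infty)$. The bound is optimal, since there is a periodic datum for which this sum equals $-a$ for every $a$.

The method is to repeatedly remove maximal strings for both crystal structures of $B(\infty)$, and to record the weights in a two-dimensional array. This array is governed by a local rule. Being local, the rule passes to infinite diagrams and to their quotients. This replaces the quiver-theoretical arguments of \cite{NSS3}.

Section 2 collects the known facts that we use. Double BZ data are treated in Section 3, and coverings in Section 4. In Section 5 we return to type $A_{l-1}^{(1)}$.

We close with the relation to earlier work. The relation above has the form of a tropicalization of the determinantal identity of Fomin and Zelevinsky \cite{FZ}. That it holds in $B(\infty)$ is a rewriting of Kashiwara's embedding theorem \cite{Kas2}, which also underlies the characterization of $B(\infty)$ in \cite{KS}. What we prove is that it has no other normalized solutions. The closest descriptions of $B(\infty)$ that we know are Littelmann's recursive inequalities for string data \cite{L}, and the polyhedral realization of \cite{NZ}, which requires a positivity assumption; see also \cite{H} for the $\ast$-structure. A recurrence of the same kind was applied to $\mathfrak{gl}_n$-crystals in \cite{HK}. For finite diagrams, Theorem \ref{thm:cover} is the known folding theorem (\cite{Lu}, \cite{Kas3}). Tropical data of period one were parametrized by Rietsch \cite{R}. Finally, the components of a double BZ datum are two-sided string data, not values of a support function. We do not compare them with the decorated polytopes of \cite{BKT}, nor do we classify the periodic data that fail to stabilize.

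\section{Review of known results}

\subsection{Preliminaries on $B(\infty)$}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite and $a_{ij}=\langle h_i,\alpha_j\rangle$. Let $\vpi_i$ be the fundamental weights, and $W=\langle s_i\rangle$ the Weyl group with its Bruhat order. Let ${\bf e}_i$ be the standard basis of $\nz^I$, and set
$$n_i(x):=-\sum_{j\neq i}a_{ij}x_j\qquad(x\in\nz^I).$$

For $b$ in the crystal $B(\infty)$ of \cite{Kas1}, we write $\wt(b)=-\sum_id_i(b)\alpha_i$ and $d(b)=(d_i(b))_{i\in I}\in\nz_{\geq0}^I$. The highest weight element $b_\infty$ is the only element with $d(b)=0$, and the only one with $\eps_i(b)=0$ for all $i$. Conjugation by Kashiwara's weight-preserving involution $\ast$ gives $\eps_i^*,\vphi_i^*,\te_i^*,\tf_i^*$. Set
$$E_ib:=\te_i^{\,\eps_i(b)}b,\qquad E_i^*:=\ast\circ E_i\circ\ast .$$
By \cite[Theorem 2.2.1]{Kas2}, the map $b\mapsto E_i^*b\otimes b_i(-\eps_i^*(b))$ is a strict embedding of $B(\infty)$ into its tensor product with the elementary crystal of index $i$. The tensor product rule turns this into the following statement.

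\begin{thm}[\cite{Kas2}]\label{thm:kas}
Let $i,j\in I$ and $b\in B(\infty)$.

{\rm (1)} If $\eps_j(b)>0$, then $E_i^*\te_jb$ is equal to $E_i^*b$ or $\te_jE_i^*b$.

{\rm (2)} We have $\eps_j(b)=\eps_j(E_i^*b)$ for $j\ne i$, and
$$\eps_i(b)=\max\bigl\{\eps_i(E_i^*b),\ \eps_i^*(b)-\langle h_i,\wt(E_i^*b)\rangle\bigr\}.$$
\end{thm}

A sequence $\bi=(i_1,i_2,\ldots)$ in $I$ is called {\it full} if every index occurs infinitely often. In this case $E_{i_a}\cdots E_{i_1}b=b_\infty$ for large $a$, because the vectors $d(E_{i_a}\cdots E_{i_1}b)$ decrease until all $\eps_i$ vanish. The integers $t_a:=\eps_{i_a}(E_{i_{a-1}}\cdots E_{i_1}b)$ form the {\it string datum} of $b$ along $\bi$. They determine $b$, since $b=\tf_{i_1}^{t_1}\tf_{i_2}^{t_2}\cdots b_\infty$. If $A$ is of finite type, then the product of the $E_i$ along a reduced word of the longest element sends every $b$ to $b_\infty$ (see \cite{Kas2}, \cite{L}).

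\subsection{Restriction to subdiagrams}\label{sub:res}
For $K\subset I$, let $B_K$ be the crystal $B(\infty)$ of the submatrix indexed by $K$. Each connected component of $B_I$ under the operators with index in $K$ is isomorphic to $B_K$, up to a shift of weights. This standard fact follows by restricting the crystals $B(\lambda)$ to the Levi subalgebra and letting $\lambda$ grow. It gives a map
$$\pi_K:B_I\to B_K,\qquad \tf_{p_1}\cdots\tf_{p_r}b'\mapsto\tf_{p_1}\cdots\tf_{p_r}b_\infty,$$
where $p_1,\ldots,p_r\in K$ and $\eps_p(b')=0$ for all $p\in K$. For $p\in K$, this map commutes with $\tf_p$ and $E_p$, preserves $\eps_p$, and satisfies $d_p(\pi_Kb)\leq d_p(b)$. Also, $\pi_J\pi_K=\pi_J$ for $J\subset K$.

Two distinct indices $p,q$ are {\it neighbors} if $a_{pq}\neq0$. If they are not neighbors, then the case $K=\{p,q\}$ shows that $\tf_q$ and $E_q$ commute with $\tf_p$ and $E_p$, and preserve $\eps_p$. Consequently,
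\begin{equation}\label{eq:far}
\pi_K\tf_q=\pi_KE_q=\pi_K\qquad\text{for }q\notin K^+,
\end{equation}
where $K^+$ consists of the elements of $K$ and their neighbors.

\subsection{BZ data associated to a finite interval}
A {\it Maya diagram} is a set $\bk$ with $\nz_{\leq n}\subset\bk\subset\nz_{\leq t}$ for some integers $n,t$. The transposition $s_p=(p,p+1)$ acts on Maya diagrams. We abbreviate $\bk\cup\{i,j\}$ to $\bk ij$, and so on. Consider the following conditions on a collection $\bM=(M_\bk)$ of integers, where $i<j<k$, and the adjoined indices are not in $\bk$:

\smallskip
(BZ-0)\quad $M_{\nz_{\leq r}}=0$;

(BZ-1)\quad $M_{\bk i}+M_{\bk j}\leq M_{\bk ij}+M_{\bk}$;

(BZ-2)\quad $M_{\bk ik}+M_{\bk j}=\min\{M_{\bk ij}+M_{\bk k},\ M_{\bk jk}+M_{\bk i}\}$.
\smallskip

For a finite interval $K=[n+1,t-1]$, let $\cM(K)$ be the set of $\bk$ with $\nz_{\leq n}\subset\bk\subset\nz_{\leq t}$, and set
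$$\Omega_K(\bk):=\nz_{\leq n}\cup([n+1,t]\setminus\bk).$$
Let $\cBZ^e_K$ be the set of collections indexed by $\cM(K)$ that satisfy these three conditions, and let $B_K$ be the crystal of type $A$ with index set $K$. We use Kamnitzer's theorem in the form given in \cite[Corollaries 2.3.4 and 3.2.3]{NSS3}.

\begin{thm}[\cite{Kam1}, \cite{Kam2}, \cite{NSS3}]\label{thm:fin}
There is a bijection $B_K\cong\cBZ_K^e$ which sends $b_\infty$ to the zero collection, and under which the following hold for $p\in K$:
$$d_p(\bM)=-M_{\Omega_K(\nz_{\leq p})},\qquad \eps_p(\bM)=-M_{s_p\nz_{\leq p}},$$
\begin{align}
(\tf_p\bM)_\bk&=\begin{cases}
\min\{M_\bk+1,\ M_{s_p\bk}+\eps_p(\bM)\}&\text{if }p\in\bk,\ p+1\notin\bk,\\
M_\bk-1&\text{if }p\notin\bk,\ p+1\in\bk,\\
M_\bk&\text{otherwise},
\end{cases}\label{eq:f}\\
(\tf_p^*\bM)_\bk&=\begin{cases}
\min\{M_\bk,\ M_{s_p\bk}+\vphi_p^*(\bM)-1\}&\text{if }p\notin\bk,\ p+1\in\bk,\\
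M_\bk&\text{otherwise}.
\end{cases}\label{eq:fstar}
\end{align}
\end{thm}

\subsection{BZ data of type $A_{l-1}^{(1)}$}
Fix $l\geq2$. A {\it periodic BZ datum} is a collection $\bM$, indexed by all Maya diagrams, which satisfies (BZ-0), (BZ-1), (BZ-2), and $M_{\bk+l}=M_\bk$. We say that $\bM$ {\it stabilizes} if, for each $\bk$, the integer $M_{\Omega_K(\bk)}$ is the same for all sufficiently large intervals $K$. This is condition (2-b) of \cite[Definition 2.6.2]{NSS3}. The set of stabilizing periodic BZ data is denoted by $(\cBZ_\nz^e)^\sigma$. The main theorem of \cite{NSS3} says that, for $l\geq3$, this set with its $\ast$-crystal structure is isomorphic to $B(\infty)$. We will not use that theorem.

\section{Double BZ data}

\subsection{The operators $E_i$ and $E_i^*$}

\begin{prop}\label{prop:E}
{\rm (1)} The $E_i$ are idempotent and satisfy the braid relations.

{\rm (2)} $E_jE_i^*=E_i^*E_j$ for all $i,j\in I$.

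{\rm (3)} For $i\in I$ and $b\in B(\infty)$,
$$d_i(E_ib)+d_i(E_i^*b)=\min\{d_i(b)+d_i(E_iE_i^*b),\ n_i(d(b))\}.$$

{\rm (4)} If $E_{i_k}\cdots E_{i_1}b=b_\infty$, then the same holds for every word that contains $(i_1,\ldots,i_k)$ as a subword.
\end{prop}

\begin{proof}
(1) Idempotence is clear. If $K=\{i,j\}$ is of finite type, then both sides of the braid relation send $b$ to the highest weight element of its $K$-component.

(2) By Theorem \ref{thm:kas} (1), $E_i^*E_jb=\te_j^{\,r}E_i^*b$ for some $r\geq0$. By Theorem \ref{thm:kas} (2), $\eps_j(E_i^*E_jb)\leq\eps_j(E_jb)=0$. Hence this element is $E_jE_i^*b$.

(3) Write $x,y,y^*,z$ for the values of $d_i$ at $b$, $E_ib$, $E_i^*b$, $E_iE_i^*b$, and put $n=n_i(d(b))$. Then $\langle h_i,\wt(E_i^*b)\rangle=n-2y^*$, so Theorem \ref{thm:kas} (2) reads
$$x-y=\max\{y^*-z,\ x+y^*-n\}.$$
Subtracting both sides from $x+y^*$ gives the assertion.

(4) Each of the conditions $E_ib=b_\infty$ and $E_i^*b=b_\infty$ says that $\wt(b)\in\nz\alpha_i$. By (2) and induction on $k$, it follows that
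$$E_{i_k}\cdots E_{i_1}b=b_\infty\iff E_{i_1}^*\cdots E_{i_k}^*b=b_\infty.$$
By (2) again, the condition on the right is preserved when $b$ is replaced by $E_jb$. Thus a letter may be inserted at the beginning of the word. Applying this to final segments of the word, we may insert a letter anywhere.
\end{proof}

For a reduced expression $u=s_{i_1}\cdots s_{i_k}$, we set $E_u:=E_{i_k}\cdots E_{i_1}$ and $E_u^*:=\ast\circ E_u\circ\ast$. If $u\star i$ denotes the longer of $u$ and $us_i$, then $E_{u\star i}=E_iE_u$.

\subsection{Arrays}
Fix full sequences $\bi$ and $\bj$.

\begin{defn}
An {\it array} for $(\bi,\bj)$ is a map $m:\nz_{\geq0}^2\to\nz^I$ with the following properties.

(A-1) $m_k(a,c)=m_k(a-1,c)$ if $k\neq i_a$, and $m_k(a,c)=m_k(a,c-1)$ if $k\ne j_c$.

(A-2) If $i_a=j_c=k$, then
$$m_k(a,c-1)+m_k(a-1,c)=\min\{m_k(a-1,c-1)+m_k(a,c),\ n_k(m(a,c))\}.$$
\end{defn}

In (A-2), the value of $n_k$ is the same at all four corners, by (A-1). We call $m(a,\cdot)$ the $a$-th row, and $m(\cdot,c)$ the $c$-th column. A pair of rows is called a {\it $k$-step} if it satisfies the conditions imposed on rows $a-1$ and $a$ when $i_a=k$. By Proposition \ref{prop:E}, each $b\in B(\infty)$ gives a finitely supported array
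$$m^b(a,c):=d\bigl(E_{i_a}\cdots E_{i_1}E^*_{j_c}\cdots E^*_{j_1}b\bigr).$$
Its $0$-th column records the string datum of $b$ along $\bi$, and its $0$-th row records that of $b^*$ along $\bj$. So either of them determines $b$.

\begin{lemma}\label{lem:array}
{\rm (1)} In a $k$-step $(x,y)$, the row $x$ is determined by $y$ and $x(0)$. If $y(c)=0$ for large $c$, then $y$ is determined by $x$.

{\rm (2)} The entries of a finitely supported array decrease weakly in $a$ and in $c$. In particular, they are nonnegative.

{\rm (3)} An array with nonnegative entries which vanishes for large $a$ is finitely supported.
\end{lemma}

\begin{proof}
(1) Only the $k$-th components of $x$ and $y$ can differ. They do not change from $c-1$ to $c$ unless $j_c=k$. If $j_c=k$, then (A-2) can be solved for $x_k(c)$, and also for $y_k(c-1)$. Use ascending induction on $c$ for the first assertion, and descending induction for the second.

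(2) By (A-1) and (A-2), the difference $m_k(a-1,c)-m_k(a,c)$ decreases weakly in $c$. It vanishes for large $c$, so it is nonnegative. The other variable is symmetric.

(3) Suppose that $m(a,c)=0$ for $c\geq C$, and let $k=i_a$. For every $c>C$ with $j_c=k$, condition (A-2) gives $m_k(a-1,c)\leq0$, and hence $m_k(a-1,c)=0$. By (A-1), row $a-1$ vanishes from the first such $c$ on. The assertion follows by descending induction on $a$.
\end{proof}

\begin{thm}\label{thm:array}
The map $b\mapsto m^b$ is a bijection from $B(\infty)$ onto the set of finitely supported arrays for $(\bi,\bj)$.
\end{thm}

\begin{proof}
We have already seen injectivity. Let $m$ be a finitely supported array whose rows $a\geq N$ vanish. We show that $m=m^b$ for some $b$ by induction on $N$, for all $\bi$ at once. If $N=0$, take $b=b_\infty$.

Let $N>0$, and put $k=i_1$. By the induction hypothesis, the rows $a\geq1$ form the array of some $b'\in B(\infty)$ for $((i_2,i_3,\ldots),\bj)$. We claim that $\eps_k(b')=0$. Let $y=m(1,\cdot)$. If $j_c=k$, then Lemma \ref{lem:array} (2) and (A-2) give
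$$y_k(c-1)+y_k(c)\leq m_k(1,c-1)+m_k(0,c)\leq n_k(y(c)).$$
This says that $(y,y)$ is a $k$-step. On the other hand, set
$$y'(c):=d(E_kE^*_{j_c}\cdots E^*_{j_1}b').$$
Then $(y,y')$ is a $k$-step by Proposition \ref{prop:E}. Both $y$ and $y'$ vanish for large $c$, so $y'=y$ by Lemma \ref{lem:array} (1). At $c=0$ this gives $d(E_kb')=d(b')$, which proves the claim.

Now $t:=m_k(0,0)-m_k(1,0)$ is nonnegative by Lemma \ref{lem:array} (2). Put $b:=\tf_k^{\,t}b'$. By the claim, $E_kb=b'$. Hence $m^b$ and $m$ agree in the rows $a\geq1$ and at $(0,0)$. By Lemma \ref{lem:array} (1), they also agree in row $0$.
\end{proof}

Conditions (A-1) and (A-2) can be read as the recursion
\begin{equation}\label{eq:rec}
m_k(a-1,c)=\begin{cases}
m_k(a-1,c-1)&\text{if }k\neq j_c,\\
m_k(a,c)&\text{if }k=j_c\neq i_a,\\
\mu-m_k(a,c-1)&\text{if }k=j_c=i_a,
\end{cases}
\end{equation}
where $\mu$ is the right-hand side of (A-2). For any finitely supported sequence $(t_s)_{s\geq1}$ of integers, this recursion produces a unique array which vanishes for large $a$ and satisfies $m(a,0)=\sum_{s>a}t_s{\bf e}_{i_s}$. We obtain the following.

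\begin{cor}
The sequence $(t_s)$ is the string datum along $\bi$ of some $b\in B(\infty)$ if and only if this array is finitely supported. In that case, its $0$-th row gives the string datum of $b^*$ along $\bj$.
\end{cor}

\subsection{Crystal structure on double BZ data}

\begin{defn}
A {\it double BZ datum} is a collection $\bD=(D_{\gamma,\delta})$ of integers, indexed by $\bigsqcup_{i\in I}(W\vpi_i\times W\vpi_i)$, with the following properties.

(D-0) There is $w\in W$ such that $D_{u\vpi_i,v\vpi_i}=0$ for all $i$ whenever $u\geq w$ or $v\geq w$.

(D-1) If $us_i>u$ and $vs_i>v$, then
\begin{multline*}
D_{us_i\vpi_i,v\vpi_i}+D_{u\vpi_i,vs_i\vpi_i}\\
=\min\Bigl\{D_{u\vpi_i,v\vpi_i}+D_{us_i\vpi_i,vs_i\vpi_i},\
-\sum_{j\ne i}a_{ij}D_{u\vpi_j,v\vpi_j}\Bigr\}.
\end{multline*}
\end{defn}

In finite type, (D-0) is the normalization at the longest element. In general, the analogs of the edge inequalities are automatic:

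\begin{lemma}\label{lem:edge}
Let $\bD$ be a double BZ datum. If $us_i>u$, then $D_{us_i\vpi_i,\delta}\leq D_{u\vpi_i,\delta}$ for all $\delta\in W\vpi_i$. The same holds for the second index.
\end{lemma}

\begin{proof}
Set $\Delta(v):=D_{u\vpi_i,v\vpi_i}-D_{us_i\vpi_i,v\vpi_i}$. Then $\Delta(v\star j)\leq\Delta(v)$ for every $j$. For $j=i$ this follows from (D-1), and for $j\neq i$ from $s_j\vpi_i=\vpi_i$. Applying the letters of a reduced word of $w$, we reach an element $v'\geq w$. Hence $\Delta(v)\geq\Delta(v')=0$. The definition is symmetric in the two indices.
\end{proof}

\begin{thm}\label{thm:double}
For every symmetrizable $A$, the formula
$$\bD(b)_{u\vpi_i,v\vpi_i}:=d_i(E_uE_v^*b)$$
defines a bijection from $B(\infty)$ onto the set of double BZ data. Under this bijection the following hold.

{\rm (1)} $\wt(\bD)=-\sum_iD_{\vpi_i,\vpi_i}\alpha_i$ and $\eps_i(\bD)=D_{\vpi_i,\vpi_i}-D_{s_i\vpi_i,\vpi_i}$.

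{\rm (2)} $(\bD^*)_{\gamma,\delta}=D_{\delta,\gamma}$.

{\rm (3)} $\tf_i\bD$ is the unique double BZ datum $\bD'$ such that $D'_{\vpi_i,\vpi_i}=D_{\vpi_i,\vpi_i}+1$, and $D'_{\gamma,\delta}=D_{\gamma,\delta}$ whenever $\langle h_i,\gamma\rangle\leq0$.
\end{thm}

\begin{proof}
The operators $E_j$ and $E_j^*$ with $j\neq i$ do not change $d_i$. So, by Proposition \ref{prop:E} (2), the number $d_i(E_uE_v^*b)$ depends only on $u\vpi_i$ and $v\vpi_i$. Condition (D-1) is Proposition \ref{prop:E} (3). Choose $w$ with $E_wb=E_w^*b=b_\infty$. Then (D-0) follows from Proposition \ref{prop:E} (2) and (4). The map is injective, because $\bD(b)$ determines the string data of $b$.

Let $\bD$ be a double BZ datum, and let $\bi,\bj$ be full sequences. Put $u_0=v_0=e$, $u_a=u_{a-1}\star i_a$, $v_c=v_{c-1}\star j_c$, and
$$m_k(a,c):=D_{u_a\vpi_k,v_c\vpi_k}.$$
Condition (A-1) is clear, and $m$ is finitely supported by (D-0). To check (A-2), let $i_a=j_c=k$. If $u_a\neq u_{a-1}$ and $v_c\neq v_{c-1}$, then (A-2) is (D-1). Otherwise we may assume by symmetry that $u_a=u_{a-1}$, and then (A-2) amounts to
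$$m_k(a,c-1)+m_k(a,c)\leq n_k(m(a,c)).$$
Put $u=u_as_k<u_a$ and $v=v_cs_k<v_c$. By Lemma \ref{lem:edge}, the left-hand side is at most $D_{us_k\vpi_k,v\vpi_k}+D_{u\vpi_k,vs_k\vpi_k}$. So the inequality follows from (D-1).

By Theorem \ref{thm:array}, $m=m^b$ for some $b$. This element is determined by the $0$-th column, which does not involve $\bj$. It is also determined by the $0$-th row, which does not involve $\bi$. Hence $b$ is independent of $(\bi,\bj)$. Every pair in $W\times W$ occurs as $(u_a,v_c)$ for suitable sequences, so $\bD=\bD(b)$.

Parts (1) and (2) follow from the definition and Proposition \ref{prop:E} (2). For (3), observe that $\langle h_i,u\vpi_j\rangle\leq0$ if $s_iu<u$, and that $\langle h_i,u\vpi_j\rangle\geq0$ if $s_iu>u$. Thus the chamber weights $\gamma$ with $\langle h_i,\gamma\rangle\leq0$ are exactly the $u\vpi_j$ with $s_iu<u$. The corresponding operators $E_u$ are exactly the $E_{u'}E_i$ with $u'\in W$. So the second condition in (3), for $\bD=\bD(b)$ and $\bD'=\bD(b')$, says that $\bD(E_ib')=\bD(E_ib)$, that is, $E_ib'=E_ib$. The first condition then says that $b'=\tf_ib$.
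\end{proof}

\section{Fixed points in a projective limit}

\subsection{Definition of Kashiwara operators}
Let $\widetilde A=(\widetilde a_{pq})$ be a symmetrizable generalized Cartan matrix on a countable set $\widetilde I$, in which every index has finitely many neighbors. Let $G$ be a group of permutations of $\widetilde I$ preserving $\widetilde A$. We assume that the set $I$ of orbits is finite, and that no orbit contains two neighbors. Write $\bar p$ for the orbit of $p$. Then
\begin{equation}\label{eq:quot}
a_{ij}:=\sum_{q\in j}\widetilde a_{pq}\qquad(p\in i)
\end{equation}
defines a generalized Cartan matrix $A$, which we assume to be symmetrizable. In this section, $B(\infty)$ and arrays refer to $A$.

Let $\hB$ be the projective limit of the $B_K$, for finite $K\subset\widetilde I$, under the maps $\pi_K$. Write $\bb=(b_K)$ for its elements, and $\bO$ for the element with all $b_K=b_\infty$. Set
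$$\eps_p(\bb):=\eps_p(b_K)\quad(p\in K),\qquad d_p(\bb):=\sup_Kd_p(b_K).$$
The group $G$ acts on $\hB$. Let $\Bfin$ be the set of fixed points of {\it finite weight}, that is, with $d_p(\bb)<\infty$ for all $p$. On this set $\eps_p$ and $d_p$ depend only on $\bar p$. This defines $\eps_i(\bb)$ for $i\in I$, and $d(\bb)\in\nz^I_{\geq0}$.

Fix finite sets $K_1\subset K_2\subset\cdots$ with union $\widetilde I$. A sequence $x_n\in B_{K_n}$ {\it converges} to $\bb$ if, for each $K$, we have $\pi_Kx_n=b_K$ for large $n$. In this case,
\begin{equation}\label{eq:semi}
\eps_p(x_n)\to\eps_p(\bb),\qquad d_p(\bb)\leq\liminf_n d_p(x_n).
\end{equation}
For $i\in I$, define operators $\htf_i,\hE_i,\htf_i^*,\hE_i^*$ on $B_K$ as the products of the commuting operators $\tf_p,E_p,\tf_p^*,E_p^*$, respectively, over $p\in K\cap i$.

Suppose that each $X_p$ is $E_p$ or a power of $\tf_p$. By \eqref{eq:far}, for $x\in B_L$ with $L\supset K^+$ we have
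\begin{equation}\label{eq:local}
\pi_K\Bigl(\prod_{p\in L\cap i}X_p\Bigr)x=\pi_K\Bigl(\prod_{p\in K^+\cap i}X_p\Bigr)\pi_{K^+}x.
\end{equation}
Therefore $\htf_i$ and $\hE_i$ induce $G$-equivariant operators on $\hB$ which commute with limits of sequences.

\begin{lemma}\label{lem:wt}
The operators $\htf_i$ and $\hE_i$ preserve $\Bfin$. For $\bb\in\Bfin$, we have $\bb=\htf_i^{\,\eps_i(\bb)}\hE_i\bb$ and
$$d(\hE_i\bb)=d(\bb)-\eps_i(\bb){\bf e}_i,\qquad d(\htf_i\bb)=d(\bb)+{\bf e}_i.$$
\end{lemma}

\begin{proof}
The first identity holds for each $b_{K_n}$, and hence in the limit. Applying \eqref{eq:semi} to $\hE_ib_{K_n}$ and $\htf_ib_{K_n}$, we obtain the two weight formulas with $\leq$ in place of $=$. In particular, the weights remain finite. Together with the first identity, these inequalities force equality in the formula for $\hE_i$. Now apply that formula to $\htf_i\bb$, using $\hE_i\htf_i=\hE_i$ and $\eps_i(\htf_i\bb)=\eps_i(\bb)+1$.
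\end{proof}

\begin{thm}\label{thm:cover}
{\rm (1)} There is a bijection $\Phi:\Bfin\to B(\infty)$ which preserves $d$ and $\eps_i$, and satisfies $\Phi\circ\htf_i=\tf_i\circ\Phi$ for all $i\in I$.

{\rm (2)} For $\bb\in\Bfin$, we have $\eps_p^*(b_{K_n})\to\eps^*_{\bar p}(\Phi\bb)$. Moreover, the limit $\htf_i^*\bb:=\lim_n\htf_i^*b_{K_n}$ exists and is equal to $\Phi^{-1}(\tf_i^*\Phi\bb)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:cover}}
Fix full sequences $\bi,\bj$ in $I$. For $x\in B_K$ and $p\in K$, set
$$m_p(a,c;x):=d_p\bigl(\hE_{i_a}\cdots\hE_{i_1}\hE^*_{j_c}\cdots\hE^*_{j_1}x\bigr).$$
These numbers satisfy the following versions of (A-1) and (A-2). The $p$-component does not change with $a$ unless $\bar p=i_a$, and does not change with $c$ unless $\bar p=j_c$. If $\bar p=i_a=j_c$, it satisfies (A-2) with $n_k$ replaced by the finite sum $-\sum_{q\in K\setminus\{p\}}\widetilde a_{pq}m_q$. Indeed, the factors $E_q$ and $E_q^*$, for $q\neq p$ in the orbit of $p$, commute with $E_p$ and $E_p^*$. They change neither $d_p$ nor the weights at the neighbors of $p$. So Proposition \ref{prop:E} (3) applies.

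\smallskip
\noindent{\bf Step 1.} {\it For $\bb\in\Bfin$, the limit of $m_p(a,c;b_{K_n})$ exists and depends on $p$ only through $\bar p$. These limits form a finitely supported array.}

Put $\bb^a:=\hE_{i_a}\cdots\hE_{i_1}\bb$. By \eqref{eq:semi}, Lemma \ref{lem:wt}, and induction on $a$,
\begin{equation}\label{eq:col}
m_p(a,0;b_{K_n})\to d_{\bar p}(\bb^a).
\end{equation}
The vectors $d(\bb^a)$ decrease until all $\eps_i$ vanish, and $\bO$ is the only element at which this happens. So there is $N$ with $\bb^a=\bO$ for $a\geq N$. Since $0\leq m_p(a,c;x)\leq m_p(a,0;x)$, all entries with $a\geq N$ converge to $0$.

For the remaining entries, use ascending induction on $c$ and descending induction on $a$. The analog of \eqref{eq:rec} expresses the $p$-component at $(a-1,c)$ through finitely many components at $(a-1,c-1)$, $(a,c-1)$, and $(a,c)$. Hence it converges. By \eqref{eq:quot}, its limit is given by the recursion \eqref{eq:rec} for $A$, with $k=\bar p$. So the limits form an array with nonnegative entries, which vanishes for $a\geq N$. It is finitely supported by Lemma \ref{lem:array} (3).

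\smallskip
\noindent{\bf Step 2.} {\it Proof of part {\rm (1)}.}

By Theorem \ref{thm:array}, the array of Step 1 equals $m^b$ for a unique $b=:\Phi(\bb)$. Its $0$-th column does not involve $\bj$, and its $0$-th row does not involve $\bi$. So $b$ is independent of $(\bi,\bj)$. By \eqref{eq:col} and Lemma \ref{lem:wt}, we have $d(b)=d(\bb)$, and the string datum of $b$ along $\bi$ is $t_a=\eps_{i_a}(\bb^{a-1})$. Taking $i_1=i$, we see that $\Phi$ preserves $\eps_i$ and that $\Phi\htf_i=\tf_i\Phi$.

The image of $\Phi$ contains $b_\infty$ and is stable under all $\tf_i$, so $\Phi$ is surjective. It is injective because, by Lemma \ref{lem:wt},
\begin{equation}\label{eq:inv}
\bb=\htf_{i_1}^{\,t_1}\cdots\htf_{i_N}^{\,t_N}\bO.
\end{equation}

\noindent{\bf Step 3.} {\it Proof of part {\rm (2)}.}

Take $j_1=i$. The convergence of $\eps_p^*(b_{K_n})$ for $p\in i$ is Step 1 at $(0,0)$ and $(0,1)$. Put $y_n:=\htf_i^*b_{K_n}$ and $b':=\tf_i^*\Phi(\bb)$. Since $\hE_i^*\htf_i^*=\hE_i^*$ and $E_i^*\tf_i^*=E_i^*$, Step 1 shows that
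$$m_p(a,c;y_n)\to m^{b'}_{\bar p}(a,c)$$
for $c\geq1$. This also holds at $(0,0)$. The rules (A-1) and (A-2) express the $p$-component at $(a,0)$ through finitely many components at $(a-1,0)$, $(a-1,1)$, and $(a,1)$. By induction on $a$, the convergence therefore holds for $c=0$ as well.

Let $(t'_a)$ be the string datum of $b'$, with $t'_a=0$ for $a>N'$, and put $y_n^a:=\hE_{i_a}\cdots\hE_{i_1}y_n$. Then $d_p(y_n^{N'})\to0$ for all $p$, and hence $y_n^{N'}\to\bO$. Also,
$$y_n^{a-1}=\Bigl(\prod_{p\in K_n\cap i_a}\tf_p^{\,\eps_p(y_n^{a-1})}\Bigr)y_n^a,$$
and each exponent converges to $t'_a$. By \eqref{eq:local} and descending induction on $a$, the sequence $y_n$ converges to $\htf_{i_1}^{\,t'_1}\cdots\htf_{i_{N'}}^{\,t'_{N'}}\bO$. By \eqref{eq:inv}, this is $\Phi^{-1}(b')$. The theorem is proved. \hfill$\square$

\section{The connectedness in type $A_{l-1}^{(1)}$}

\subsection{Statement}
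Let $l\geq2$. We apply Section 4 to the diagram $A_\infty$ on $\widetilde I=\nz$, with $G$ generated by the shift by $l$. The quotient is of type $A_{l-1}^{(1)}$, with $I=\nz/l\nz$.

For intervals $K\subset L$, consider the restriction $\cBZ_L^e\to\cBZ_K^e$. By Theorem \ref{thm:fin}, it preserves $\eps_p$ and commutes with $\tf_p$ for $p\in K$, so it is the map $\pi_K$. Formula \eqref{eq:f} is also compatible with shifts. Hence {\it the periodic BZ data are exactly the $G$-fixed points of $\hB$}.

For a periodic BZ datum $\bM$ and integers $a,c\geq0$, set
$$r_s(a,c):=-M_{\nz_{\leq s-a}\cup[s+1,s+c]},\qquad \rho(a,c):=\sum_{s=0}^{l-1}r_s(a,c).$$
The Maya diagram here corresponds to a rectangular partition with sides $a$ and $c$. For $i\in I$, put $L(\bk,i):=\{q\in i\mid q\notin\bk,\ q+1\in\bk\}$. For $S\subset L(\bk,i)$, put $s_S:=\prod_{q\in S}s_q$.

\begin{thm}\label{thm:main}
Let $l\geq2$. The following conditions on a periodic BZ datum $\bM$ are equivalent.
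\begin{itemize}
\item[(a)] $\bM$ stabilizes.
\item[(b)] $\rho(a,a)<a$ for at least one $a\geq1$.
\item[(c)] $\bM$ has finite weight.
\end{itemize}
The data satisfying them form a crystal isomorphic to $B(\infty)$ of type $A_{l-1}^{(1)}$, for the ordinary and the $\ast$-crystal structures simultaneously. We have
\begin{equation}\label{eq:AM}
(\htf_i^*\bM)_\bk=\min_{S\subset L(\bk,i)}\bigl\{M_{s_S\bk}+|S|\,(\vphi_i^*(\bM)-1)\bigr\},
\end{equation}
where $\vphi_i^*(\bM)$ is the stable value of $\vphi_q^*(\bM_K)$ for $q\in i$, and $\bM_K$ is the restriction of $\bM$ to $\cM(K)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main} and the connectedness}
By Theorem \ref{thm:fin}, for $a,c\geq1$ we have
$$r_s(a,c)=d_s(\bM_K),\qquad K=[s-a+1,s+c-1].$$
Also, $r_s(a,c)=0$ if $ac=0$. Thus $r_s$ increases weakly in both variables, and its supremum is $d_s(\bM)$. The implications (a) $\Rightarrow$ (c) $\Rightarrow$ (b) follow at once.

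\begin{lemma}\label{lem:concave}
The function $\rho$ is concave in each variable.
\end{lemma}

\begin{proof}
Let $a,c\geq1$. Apply (BZ-2) to $\bk=\nz_{\leq s-a-1}\cup[s+1,s+c-1]$ and the indices $s-a<s<s+c$. This gives
\begin{multline*}
r_s(a,c)+r_{s-1}(a,c)\\
=\max\{r_{s-1}(a-1,c)+r_s(a+1,c),\ r_{s-1}(a,c+1)+r_s(a,c-1)\}.
\end{multline*}
Summing over a period, we find that $2\rho(a,c)$ is at least $\rho(a-1,c)+\rho(a+1,c)$, and at least $\rho(a,c+1)+\rho(a,c-1)$.
\end{proof}

\noindent{\it Proof of {\rm (b)} $\Rightarrow$ {\rm (c)}.}
Suppose that $\rho(a,a)<a$. The increments of $\rho(\cdot,a)$ form a weakly decreasing sequence of nonnegative integers, and the first $a$ of them have sum less than $a$. So they vanish from the $a$-th on, and $\rho(a',a)=\rho(a,a)<a$ for all $a'\geq a$. The same argument for $\rho(a',\cdot)$ gives $\rho(a',c')=\rho(a,a)$ for all $a',c'\geq a$. Hence every $d_s(\bM)$ is finite. \hfill$\square$

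\smallskip
By Theorem \ref{thm:cover}, the data of finite weight form $B(\infty)$ with both of its crystal structures, and $\vphi_q^*(\bM_K)\to\vphi^*_{\bar q}(\Phi\bM)$. Distinct $q,q'\in i$ differ by at least $2$. So the pairs $\{q,q+1\}$ and $\{q',q'+1\}$ are disjoint, and $\tf_{q'}^*$ does not change $\vphi_q^*$. Iterating \eqref{eq:fstar}, we obtain
$$(\htf_i^*\bM_K)_\bk=\min_{S\subset L(\bk,i)}\Bigl\{M_{s_S\bk}+\sum_{q\in S}(\vphi_q^*(\bM_K)-1)\Bigr\}$$
for $\bk\in\cM(K)$. Letting $K$ grow, we get \eqref{eq:AM}.

\smallskip
\noindent{\it Proof of {\rm (c)} $\Rightarrow$ {\rm (a)}.}
Every datum of finite weight is obtained from the zero datum $\bO$ by the operators $\htf_i^*$. So it suffices to show that they preserve stabilization. Fix $\bk$. For large $K$, the set
$$L(\Omega_K(\bk),i)=\{q\in i\mid q\in\bk,\ q+1\notin\bk\}$$
is finite and independent of $K$. For each subset $S$ of it, $s_S\Omega_K(\bk)=\Omega_K(s_S\bk)$. By \eqref{eq:AM}, the component $(\htf_i^*\bM)_{\Omega_K(\bk)}$ is thus a fixed function of the finitely many integers $M_{\Omega_K(s_S\bk)}$. It stabilizes if they do. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

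\smallskip
In \cite[Section 2.9]{NSS3}, the $\bk$-component of $\htf_i^*\bM$ is defined by applying \eqref{eq:fstar} successively for $q\in L(\bk,i)$, with the stable values of $\vphi_q^*$. The result is \eqref{eq:AM}. So the following corollary contains the main theorem of that paper as the case $l\geq3$.

\begin{cor}
For every $l\geq2$, the crystal $(\cBZ_\nz^e)^\sigma$ is connected and isomorphic to $B(\infty)$.
\end{cor}

\begin{rem}
Let $n\geq2$, and let $G$ be generated by $p\mapsto-p$ and $p\mapsto p+2n$. By \eqref{eq:f}, the reflection acts on BZ data through $\bk\mapsto\{1-k\mid k\notin\bk\}$, the transposition of partitions. Theorem \ref{thm:cover} then shows that the stabilizing data of period $2n$ which are invariant under this transposition form $B(\infty)$ of type $D_{n+1}^{(2)}$.
\end{rem}

\subsection{Optimality of the bound}

\begin{prop}
For every $l\geq2$, the collection
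$$M_\bk:=-\#\{h\in l\nz\setminus\bk\mid h<\max\bk\}$$
is a periodic BZ datum with $\rho(a,a)=a$ for all $a$. In particular, it does not stabilize, and $<$ cannot be replaced by $\leq$ in Theorem \ref{thm:main} {\rm (b)}.
\end{prop}

\begin{proof}
Periodicity and (BZ-0) are clear. Fix $\bk$ and $n$ with $\nz_{\leq n}\subset\bk$, and put $g(x):=\#(l\nz\cap[n+1,x])$. For $\bk'\supset\bk$,
$$M_{\bk'}=\#(l\nz\cap\bk'\cap\nz_{>n})-g(\max\bk').$$
The first term is additive, so it cancels in (BZ-1) and (BZ-2). Put $g_x:=g(\max\{x,\max\bk\})$, which increases weakly in $x$. Then (BZ-1) becomes $g_i\geq g(\max\bk)$, and (BZ-2) becomes $g_k+g_j=\max\{g_j+g_k,\ g_k+g_i\}$. Both hold for $i<j<k$.

Finally, $r_s(a,a)$ is the number of multiples of $l$ in $[s-a+1,s]$. Its sum over a period is $a$.
\end{proof}

\end{document}
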